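\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bo}{\mathfrak b}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\U}{{\cal U}}
\newcommand{\vr}{{\bf r}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Convergent instanton expansion for 3d ${\cal N}=4$ SYM theories with any gauge group and for monopole moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate all the nonperturbative corrections to the Coulomb branch metric of 3d ${\cal N}=4$ supersymmetric Yang--Mills theory with any simple gauge group. The Coulomb branch is taken to be the complete hyper-K\"ahler manifold defined by Nahm's equations. We express its K\"ahler potential as a series of elementary functions generated by the open Toda chain. The series converges whenever the smallest instanton action $R$ exceeds a fixed constant, collinear configurations included. It follows that the metric differs from the perturbative metric of Selivanov and Smilga by a term of order exactly $Re^{-R}$, which we find in closed form. For unitary groups this gives the exact metric for any number of well separated BPS monopoles.
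\end{abstract}

\section{Introduction}

At low energies, 3d ${\cal N}=4$ SYM theory becomes a $\sigma$ model on a hyper-K\"ahler manifold, its Coulomb branch. Seiberg and Witten \cite{SW} identified this manifold for $SU(2)$ with the Atiyah--Hitchin manifold \cite{AH}. Chalmers and Hanany \cite{CH} related the $SU(N)$ theory to the moduli space of $N$ monopoles, with the one-loop metric matching that of Gibbons and Manton \cite{GM}.

The perturbative metric for any simple gauge group was written down by Selivanov and Smilga \cite{SS}. Let $\g$ be the complex Lie algebra dual to the gauge algebra, with Cartan subalgebra $\h\simeq\h^*$, roots $\alpha\in\Phi$ and Weyl group $W$. The roots of the gauge algebra are then $\alpha^\vee=2\alpha/\alpha^2$. The moduli are the scalars $\vr=(z,x)$, with $z\in\h$ and $x\in\h_{\mathbb R}$, and the dual photons $\psi\in\h_{\mathbb R}$, with the $\alpha\cdot\psi$ defined modulo $2\pi$. Put
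\[
\vr_\alpha=(z_\alpha,x_\alpha)=\alpha\cdot\vr,\qquad r_\alpha=|\vr_\alpha|,\qquad R=\min_\alpha r_\alpha .
\]
In the units $g^2=2\pi$, the instanton of charge $\alpha$ has action $r_\alpha$, and the result of \cite{SS} is
\begin{gather}
\label{pert}
ds_0^2=d\vr\cdot Q\,d\vr+J\cdot Q^{-1}J,\\
Q=1-\sum_{\alpha>0}\frac{\alpha^\vee\otimes\alpha}{r_\alpha},\qquad
J=d\psi-\sum_{\alpha>0}\alpha^\vee\frac{x_\alpha}{r_\alpha}\,d\arg z_\alpha .\nonumber
\end{gather}
It was conjectured there that (\ref{pert}) is the asymptotic form of a unique smooth metric, which can be obtained by reduction from the multimonopole metrics.

There is now a standard candidate for this metric. As a complex variety, the Coulomb branch is the universal centralizer of $\g$ \cite{BFN}. This variety is also a moduli space $\M$ of solutions to Nahm's equations, and so carries a complete hyper-K\"ahler metric \cite{B97,BF}.

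Much less is known about the form of the metric. In rank one it is explicit, and its instanton content was analysed in \cite{HP,APSV}. For $SU(N)$ there is an implicit description, subject to transcendental constraints on a spectral curve \cite{IR}. Bielawski proved that in this case the metric is exponentially close to (\ref{pert}) \cite{B98}. Fraser and Tong found the one-instanton term for $SU(N)$ by a semiclassical field theory calculation \cite{FT}. For general groups, the expected asymptotics is discussed in \cite{BDG,BF}. To our knowledge, the full series of corrections has not been obtained for any simple group of rank greater than one.

We obtain it here for all groups. Fix $0<\epsilon<1$ and consider the region
\[
\U=\{(\vr,\psi):\ R\ge R_0,\ \ |z_\alpha|\ge\epsilon r_\alpha\ \text{for all }\alpha\}.
\]
The second condition only concerns the choice of the $x$ axis. If $\epsilon$ is small enough, every configuration admits such an axis. Nothing is assumed about the ratios of the $r_\alpha$ or the angles between the $\vr_\alpha$. Define
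\begin{gather}
\label{nodes}
\zeta_\alpha=\frac{x_\alpha+r_\alpha}{\bar z_\alpha},\qquad
m_\alpha(\zeta)=\frac1{|\zeta_\alpha|}\,\frac{1-\zeta/\zeta_{-\alpha}}{1-\zeta/\zeta_\alpha},\\
\label{wK0}
w=i\psi+x-\sum_{\alpha>0}\alpha^\vee\ln|\zeta_\alpha|,\qquad
\K_0=x^2+\frac{z\cdot\bar z}2-4\sum_{\alpha>0}\frac{r_\alpha}{\alpha^2}.
\end{gather}
The letter $C$ will denote constants which may change from line to line but do not depend on the point of $\U$.

\begin{theorem}
If $R_0=R_0(\g,\epsilon)$ is large enough, the coordinates $Z^i=(z,w)$ identify $\U/W$ with a region of $\M$. With a suitable overall normalization, the metric of $\M$ is given there locally by $ds^2=2\partial_i\partial_{\bar j}\K\,dZ^id\bar Z^j$, and the following holds.

(a) The potential is a convergent series,
\begin{equation}
\label{series}
\K=\K_0+\sum_{n\ge1}\K_n,\qquad |\partial^k\K_n|\le k!\,R^{Ck}\,(R^Ce^{-R})^n .
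\end{equation}
Each $\K_n$ is an elementary function, obtained from Eqs.~(\ref{rec}), (\ref{fields}), (\ref{inteq}), (\ref{Kexact}) by taking finitely many residues.

(b) For any fixed $1<\kappa<2$,
\begin{gather}
\label{oneinst}
\K=\K_0-\sum_{\alpha\in\Phi,\ r_\alpha\le\kappa R}\frac{8\,r_\alpha^3}{\alpha^2|z_\alpha|^2}\,P_\alpha\,e^{-r_\alpha+i\alpha\cdot\psi}+O(R^Ce^{-\kappa R}),\\
P_\alpha=\prod_{\beta\ne\alpha,\ \alpha\cdot\beta>0}m_\beta(\zeta_\alpha)^{\alpha\cdot\beta^\vee}.\nonumber
\end{gather}
The factors $P_\alpha$ in this sum are smooth and uniformly bounded. The formula may be differentiated term by term.

(c) For every $\vr$ in the region,
\begin{equation}
\label{sharp}
C^{-1}Re^{-R}\le\max_\psi|ds^2-ds_0^2|\le C\,Re^{-R}.
\end{equation}
The upper bound also holds for derivatives of any fixed order.
\end{theorem}

Thus a smooth complete metric with the asymptotics (\ref{pert}) exists for every group, as conjectured in \cite{SS}. We do not prove that it is unique. The theorem is a statement about $\M$, whose identification with the vacuum moduli space of the quantum theory is the usual physical assumption.

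In Sect.~2 we construct the series and prove (a). Parts (b) and (c) are derived in Sect.~3. In Sect.~4 we consider particular groups and the reduction conjecture. Two calculations are placed in the Appendices.

\section{Construction of the exact ${\cal L}_{\rm eff}$}

A hyper-K\"ahler metric can be read off from its twistor lines \cite{HKLR}. Those of (\ref{pert}) are singular at the points $\zeta_\alpha$. Our main observation is that they become regular in the coordinates of the open Toda chain, and that the Toda interaction can be made exponentially weak there. The exact lines are then found by iteration.

Integral equations for instanton corrected twistor lines were introduced, for 4d theories on a circle, in \cite{GMN}. Deformation of a twistor space by generating functions was developed in \cite{APSV}. We use both ideas.

\medskip
{\it i) The twistor space.}
Let $G$ be the adjoint group of $\g$ and $H$ its maximal torus. Let $\bo_\pm$ be the standard Borel subalgebras, $e_i,f_i$ the Chevalley generators, and $f=\sum f_i$. We call $X\in\g$ {\it transverse} to a Borel subalgebra $\bo$ if some conjugation takes $\bo$ to $\bo_+$ and $X$ into $f+\bo_+$. By Kostant's slice theorem \cite{Kostant}, the centralizer of such an $X$ acts simply transitively on the Borel subalgebras transverse to it.

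The universal centralizer ${\cal Z}$ is the space of triples $(X,\bo,\bo')$ modulo $G$, with $X$ transverse to both $\bo$ and $\bo'$. It is a complex symplectic manifold with two standard systems of Darboux coordinates \cite{Kostant,BFN}.
\begin{itemize}
\item {\it Abelian coordinates} $(\eta,\xi)$ describe the triple $(\eta,\bo,e^\xi\bo)$, where $\eta\in\h$ is regular and $e^\xi\in H$. They are defined up to $W$. The symplectic form is $d\eta\wedge d\xi$, a scalar product being understood.
\item {\it Toda coordinates} $(p,q)$ describe the triple $(p+f-\sum u_ie_i,\bo_+,\bo_-)$, where $u_i=e^{\alpha_i\cdot q}$ and the $\alpha_i$ are the simple roots. They identify $\h\times H$ with the open set where $\bo$ and $\bo'$ are opposite. The symplectic form is $dp\wedge dq$.
\end{itemize}
We also need the symplectic automorphisms $\varphi_\tau(X,\bo,\bo')=(X,\bo,e^{\tau X}\bo')$, $\tau\in\mathbb C$. They act as $\xi\to\xi+\tau\eta$.

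The space $\M$ consists of Hermitian solutions of $\nabla T_1=i[T_2,T_3]$ and its cyclic permutations on $0<s<1$, where $\nabla=d/ds+\ad T_0$ is a unitary connection. At both ends the $T_j$ have simple poles, whose residues $J_j$ generate a principal $su(2)$. One divides by the gauge transformations which are trivial at the ends. The equations say that
\[
L=T_1+iT_2+2\zeta T_3-\zeta^2(T_1-iT_2)
\]
is annihilated by $\nabla_\zeta=\nabla+\ad\,[T_3-\zeta(T_1-iT_2)]$.

We use the following known facts \cite{B97,BF,HKLR}. The $L^2$ metric on $\M$ is complete and hyper-K\"ahler, and rotations of the $T_j$ act by isometries. The solutions of $\nabla_\zeta v=0$ form a copy of $\g$. Those bounded at $s=0$ and those bounded at $s=1$ form Borel subalgebras $\bo$ and $\bo'$ transverse to $L$. The triple $(L,\bo,\bo')$ identifies $\M$, in the complex structure labelled by $\zeta$, with ${\cal Z}$. The pullback of the symplectic form is quadratic in $\zeta$, and its linear term is a constant multiple of the K\"ahler form for $\zeta=0$. The {\it twistor line} of a point of $\M$ is the holomorphic map $\zeta\mapsto(L,\bo,\bo')$.

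Near $\zeta=\infty$ one uses $\tilde L=L/\zeta^2$ and $\tilde\nabla_\zeta=\nabla_\zeta-\ad L/\zeta$. The solutions of $\tilde\nabla_\zeta\tilde v=0$ are $\tilde v=e^{s\ad L/\zeta}v$. Since $sL$ is bounded at $s=0$ and $(s-1)L$ at $s=1$, we have $\tilde\bo=\bo$ and $\tilde\bo'=e^{-L/\zeta}\bo'$. In Abelian coordinates,
\begin{equation}
\label{trans}
\tilde\eta=\eta/\zeta^2,\qquad\tilde\xi=\xi-\eta/\zeta .
\end{equation}
The map $v\to-v^\dagger$ takes $(\nabla_0,L(0))$ to $(\tilde\nabla_\infty,\tilde L(\infty))$. Hence a line with coordinates $(z,w)$ at $\zeta=0$ has coordinates $(-\bar z,-\bar w)$ at $\zeta=\infty$.

We assign to $(\vr,\psi)\in\U$ the point of $\M$ whose Abelian coordinates at $\zeta=0$ are $(z,w)$, with $w$ as in (\ref{wK0}). One has
\begin{equation}
\label{dw}
d\re w=Q\,dx+\sum_{\alpha>0}\alpha^\vee\frac{x_\alpha}{r_\alpha}\,d\ln|z_\alpha| .
\end{equation}
At fixed $z$, the matrix $Q$ is close to 1 for all $x$, because $|z_\alpha|\ge\epsilon R_0$. So this assignment embeds $\U/W$ in $\M$.

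\medskip
{\it ii) The perturbative lines.}
Put
\begin{equation}
\label{line0}
\eta_0=z+2x\zeta-\bar z\zeta^2,\qquad
\xi_0=i\psi+x-\bar z\zeta+\sum_{\alpha>0}\alpha^\vee\ln m_\alpha(\zeta).
\end{equation}
For $SU(N)$ these are the asymptotic lines described in \cite{B98}. They do not depend on the choice of positive roots, since $m_{-\alpha}=1/m_\alpha$. They take the values $(z,w)$ at $\zeta=0$ and, after the transformation (\ref{trans}), $(-\bar z,-\bar w)$ at $\zeta=\infty$. Here we used that $\prod_{\alpha>0}(-1)^{\alpha^\vee}=1$ in the adjoint group.

We call the points $\zeta_\alpha$, $\alpha\in\Phi$, {\it nodes}. They satisfy $\epsilon/2\le|\zeta_\alpha|\le2/\epsilon$ and $\zeta_{-\alpha}=-1/\bar\zeta_\alpha$, so that $|\zeta_\alpha-\zeta_{-\alpha}|\ge2$. Also
\begin{equation}
\label{factor}
\alpha\cdot\eta_0=-\bar z_\alpha(\zeta-\zeta_\alpha)(\zeta-\zeta_{-\alpha}),\qquad
\hat m_\alpha\equiv m_\alpha\;\alpha\cdot\eta_0=\frac{z_\alpha}{|\zeta_\alpha|}\Bigl(1-\frac\zeta{\zeta_{-\alpha}}\Bigr)^2 .
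\end{equation}
At $\zeta=\zeta_\alpha$ we have $\alpha\cdot\eta_0'=-2r_\alpha$ and $x_\alpha-\bar z_\alpha\zeta=-r_\alpha$.

Differentiating (\ref{wK0}) with the help of (\ref{dw}) gives
\begin{equation}
\label{dK0}
2\partial\K_0=2x\cdot dw+\Bigl(\bar z-2\sum_{\alpha>0}\alpha^\vee\frac{r_\alpha}{z_\alpha}\Bigr)\cdot dz
=\eta_0'(0)\cdot dw-\xi_0'(0)\cdot dz .
\end{equation}
A second differentiation gives the metric $dz\cdot Q\,d\bar z+(Q\,dx+iJ)\cdot Q^{-1}(Q\,dx-iJ)$, which is (\ref{pert}). It equals $|dz|^2+|dw|^2+O(1/R)$, and its derivatives are bounded.

\medskip
{\it iii) The Toda chain.}
Consider first $SU(2)$. The matrix $\left(\begin{smallmatrix}p&-u\\1&-p\end{smallmatrix}\right)$ has eigenvalues $\pm\eta$, with $\eta^2=p^2-u$. Expanding the two basis vectors in eigenvectors gives
\[
e^{\alpha\cdot\xi}=\frac{p-\eta}{p+\eta}=\frac u{(2\eta)^2}+O(u^2).
\]
So the double pole of $e^{\alpha\cdot\xi_0}$ at $\zeta_\alpha$ corresponds to a regular and nonzero $u$.

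For a general group, the change of coordinates is generated by a solution of the Hamilton--Jacobi equation. Let $\gamma\ne0$ run over the sums of simple roots, and let $|\gamma|$ be the number of summands. Define
\begin{gather}
S_\lambda(\eta,q)=\sum_\gamma\lambda^{|\gamma|}c_\gamma(\eta)\,e^{\gamma\cdot q},\qquad S=S_1,\nonumber\\
\label{rec}
c_{\alpha_i}=\frac2{\alpha_i^2\,(\alpha_i\cdot\eta)},\qquad
c_\gamma=-\frac1{2\,\gamma\cdot\eta}\sum_{\gamma'+\gamma''=\gamma}(\gamma'\cdot\gamma'')\,c_{\gamma'}c_{\gamma''}\quad(|\gamma|\ge2).
\end{gather}
The parameter $\lambda$ counts the order of the expansion.

\begin{lemma}
Let $\mu=\min_\alpha|\alpha\cdot\eta|$. The $c_\gamma$ are holomorphic for $\mu>0$, and $|c_\gamma|\le\mu\,(C/\mu^2)^{|\gamma|}$. If all $|u_i|/\mu^2$ are less than a small constant, the point with Toda coordinates $(p,q)$, where $p=\eta+\partial_qS$, has Abelian coordinates $\eta$ and
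\begin{equation}
\label{canon}
\xi=q-\sum_{\alpha>0}\alpha^\vee\ln(\alpha\cdot\eta)+\partial_\eta S .
\end{equation}
\end{lemma}
This is a form of the classical scattering theory of the Toda chain \cite{Kostant}. We need the uniform bound and the exact constants, so a proof is given in Appendix A.

\medskip
{\it iv) The contours.}
Nodes collide when two vectors $\vr_\alpha$ become parallel, so we treat them in clusters. Let $n_0=|\Phi|^2$, which exceeds the number of pairs of nodes. For one of the values $\delta=R^{-2},R^{-4},\dots,R^{-2n_0}$, no distance between nodes lies in the interval $(\delta,R^2\delta)$. The nodes then form clusters of diameter at most $\delta$, at least $R^2\delta$ apart. In each cluster pick a node $\zeta_D$, and let $D$ be the disc $|\zeta-\zeta_D|<4\delta$.

For each disc choose a number $\tau$ with $|\tau|=1/(R\delta)$. As there are finitely many roots, its phase can be chosen so that
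\[
|\re(\tau\,\alpha\cdot\eta_0(\zeta_D))|\ge|\tau\,\alpha\cdot\eta_0(\zeta_D)|/C\qquad\text{for all }\alpha .
\]
Put $h=x-\bar z\zeta+\tau\eta_0$. The function $\alpha\cdot h$ varies over $D$ by $O(r_\alpha|\tau|\delta)=O(r_\alpha/R)$. If $\zeta_{\pm\alpha}\in D$, it equals $\mp r_\alpha$ at that node. If neither node is in $D$, then (\ref{factor}) gives $|\alpha\cdot\eta_0(\zeta_D)|\ge\epsilon r_\alpha R^2\delta$, and therefore $|\re\alpha\cdot h|\ge Rr_\alpha/C$.

In both cases $\re\alpha\cdot h$ has a constant sign on $D$. {\it In the disc $D$ we take as positive the roots with $\re\alpha\cdot h<0$}, and we define $S_\lambda$ and the Toda coordinates accordingly. For every positive root,
\begin{equation}
\label{hbound}
\re\alpha\cdot h\le-r_\alpha(1-C/R)\ \text{ on }D,\qquad\zeta_{-\alpha}\notin D .
\end{equation}
Consequently
\begin{equation}
\label{q0}
q_0\equiv\xi_0+\tau\eta_0+\sum_{\alpha>0}\alpha^\vee\ln(\alpha\cdot\eta_0)
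=i\psi+h+\sum_{\alpha>0}\alpha^\vee\ln\hat m_\alpha
\end{equation}
is holomorphic in the whole disc.

Let us estimate $e^{\alpha_i\cdot q_0}$. On $D$ we have $R^{-C}r_\alpha\le|\hat m_\alpha|\le Cr_\alpha$. The reflection $s_i$ permutes the positive roots other than $\alpha_i$ and reverses the sign of $\alpha_i\cdot\alpha^\vee$. These roots therefore enter only through the ratios $r_{s_i\alpha}/r_\alpha\le1+3r_{\alpha_i}/R$. This gives
\begin{equation}
\label{ubound}
|e^{\alpha_i\cdot q_0}|\le r_{\alpha_i}^C\,e^{-r_{\alpha_i}(1-C/R)}\le R^Ce^{-R}\qquad\text{on }D .
\end{equation}

\medskip
{\it v) The integral equations.}
Let $\Gamma$ be the union of the circles $|\zeta-\zeta_D|=3\delta$, oriented counterclockwise. We work with bounded holomorphic functions on the annuli $2\delta<|\zeta-\zeta_D|<4\delta$, with the sup norm. Define
\[
\langle F\rangle=\oint_\Gamma\frac{d\zeta}{2\pi i\zeta}\,F,\qquad
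\Pi_\pm F(\zeta)=\oint_\Gamma\frac{d\zeta'}{2\pi i\zeta'}\,\frac{\zeta\,F(\zeta')}{\zeta'-\zeta},
\]
where $\zeta$ is inside $\Gamma$ for $\Pi_+$ and outside for $\Pi_-$. Both functions continue to the annuli, where $\Pi_+-\Pi_-=1$. Moving the contour towards the edges of the annuli and using this relation, one sees that $\|\Pi_\pm\|\le C$.

The unknowns are two $\h$-valued functions $A,B$ on the annuli. Set $a=\Pi_-A-\zeta\langle B\rangle$ and
\begin{equation}
\label{fields}
\begin{aligned}
\eta&=\eta_0+a,&\qquad\xi&=\xi_0+\Pi_-B,\\
p&=\eta_0+\Pi_+A-\zeta\langle B\rangle,&q&=q_0+\Pi_+B .
\end{aligned}
\end{equation}
Then $p,q$ are holomorphic in the discs, while $\eta,\xi$ are defined outside and on the annuli. We have $\Pi_-F(0)=0$ and $\Pi_-F(\infty)=-\langle F\rangle$. So the values at $\zeta=0$ and $\zeta=\infty$ remain $(z,w)$ and $(-\bar z,-\bar w)$.

The equations are
\begin{equation}
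\label{inteq}
\boxed{\;
\begin{aligned}
A&=\partial_qS_\lambda(\eta,q),\\
B&=\tau a+\sum_{\alpha>0}\alpha^\vee\ln\Bigl(1+\frac{\alpha\cdot a}{\alpha\cdot\eta_0}\Bigr)-\partial_\eta S_\lambda(\eta,q).
\end{aligned}\;}
\end{equation}
By Lemma 1, for $\lambda=1$ they say that $\varphi_\tau$ takes the point with Abelian coordinates $(\eta,\xi)$ to the point with Toda coordinates $(p,q)$.

To solve them, separate the part linear in $a$ and write
\[
A=A',\qquad B-\Lambda a=B',\qquad\Lambda=\tau+\sum_{\alpha>0}\frac{\alpha^\vee\otimes\alpha}{\alpha\cdot\eta_0},
\]
where $A',B'$ stand for all the remaining terms. By (\ref{hbound}), each root is positive in the disc containing its node. Summing the residues gives $\langle\zeta\Lambda\rangle=Q-1$. The linear system therefore has the unique solution
\begin{equation}
\label{linear}
A=A',\qquad B=B'+\Lambda\Bigl(\Pi_-A'-\zeta\,Q^{-1}\langle B'+\Lambda\Pi_-A'\rangle\Bigr).
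\end{equation}
On the annuli, $|\tau|$ and $1/|\alpha\cdot\eta_0|$ are at most $R^C$. Hence (\ref{linear}) is a linear map of norm at most $R^C$.

Now substitute $A',B'$ as functions of $A,B$, on the ball $\|(A,B)\|\le R^{-C_1}$ with $C_1$ large. The remainder of the logarithm is quadratic in $a$. The terms with $S_\lambda$, and their derivatives, are $O(|\lambda|R^Ce^{-R})$ by Lemma 1 and (\ref{ubound}). The resulting map moves the origin by at most $|\lambda|R^Ce^{-R}$. Its Lipschitz constant is at most $R^C(R^{-C_1}+|\lambda|e^{-R})$, with $C$ independent of $C_1$.

Take $C_1>C+1$. The map is then a contraction of the ball for all
\begin{equation}
\label{radius}
|\lambda|\le\lambda_0\equiv R^{-2C_1}e^{R},
\end{equation}
and $\lambda_0>2$ if $R_0$ is large. So (\ref{inteq}) has a unique solution in the ball. It is holomorphic in $\lambda$ and satisfies
\begin{equation}
\label{small}
\|(A,B)\|\le|\lambda|R^Ce^{-R}.
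\end{equation}

Keep the discs, the numbers $\tau$ and the positive roots fixed, and let $x,z,\bar z,\psi$ vary independently in a complex ball of radius $R^{-C}$. All the estimates persist. The solution is thus holomorphic in the moduli too, and Cauchy's inequalities bound its derivatives.

The coefficient of $\lambda^n$ in $A',B'$ involves only lower coefficients of $A,B$. By induction, all these coefficients are meromorphic in the discs, with poles only at the nodes. Every integral in the expansion is therefore a finite sum of residues.

\medskip
{\it vi) The solution is the twistor line.}
We must show that the solution at $\lambda=1$ comes from a solution of Nahm's equations. Let $E$ be the set of $\zeta\in\mathbb{CP}^1$ at distance at least $R^{-2n_0}$ from all nodes. It contains the annuli and everything outside the discs. Call a point of $\U$ {\it good} if its twistor line in $\M$ has Abelian coordinates on $E$ for which $(\eta-\eta_0)/\zeta$ and $\xi-\xi_0$ are holomorphic and bounded by $e^{-R/2}$.

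\begin{lemma}
The twistor line of a good point is given by the solution of (\ref{fields}), (\ref{inteq}) with $\lambda=1$. Every point of $\U$ is good.
\end{lemma}

{\it Proof.} Take a good point, and apply $\varphi_\tau$ to its line over a disc $D$. On the annulus, the equation
\[
q+\partial_\eta S(\eta,q)=\xi+\tau\eta+\sum_{\alpha>0}\alpha^\vee\ln(\alpha\cdot\eta)
\]
can be solved by iteration, giving $q=q_0+O(R^Ce^{-R/2})$. By Lemma 1, the line has Toda coordinates $(\eta+\partial_qS,q)$ there.

We claim that it stays in the Toda chart over all of $D$. Represent a point of ${\cal Z}$ as $(X,\bo_+,g\bo_+)$, with $X$ in the Kostant slice and $g$ centralizing $X$. Let $v$ be a highest vector in a representation of $G$ with regular highest weight, and let $\Delta$ be the lowest weight component of $gv$. This is a regular function on ${\cal Z}$ which vanishes exactly off the Toda chart. Having no zeros on $\h\times H$, it is a constant times a character of $H$ there.

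Since $q_0$ is holomorphic in $D$ and $q-q_0$ is small on the annulus, $\Delta$ has winding number zero around the annulus. It therefore has no zeros in $D$, and the claim follows.

Thus $p$ and $q-q_0$ extend holomorphically to $D$. The functions $A=p-\eta$ and $B=(q-q_0)-(\xi-\xi_0)$ satisfy (\ref{inteq}). The line has the same values at $0$ and $\infty$ as (\ref{line0}), so Liouville's theorem gives the representation (\ref{fields}). As $\|(A,B)\|\le R^Ce^{-R/2}<R^{-C_1}$, this is the solution found above.

Now (\ref{small}) improves the bound $e^{-R/2}$ to $R^Ce^{-R}$, even at distance $\frac12R^{-2n_0}$ from the nodes. Outside $\Gamma$ this is immediate from (\ref{fields}). Inside, $p-\eta_0$ and $q-q_0$ are $O(R^Ce^{-R})$, while $\mu\ge R^{-C}$ at such points. One solves $p=\eta+\partial_qS$ for $\eta$ and applies Lemma 1.

Twistor lines and nodes depend continuously on the point, and the values at $0$ and $\infty$ always agree with those of (\ref{line0}). The improved bound therefore makes the set of good points both open and closed in $\U$.

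The region $\U$ is connected. Indeed, one can scale $\vr$ up until all $|z_\alpha|\ge R_0$ and then shrink $x$ to zero, and the regular elements $z\in\h$ form a connected set. Finally, Appendix B exhibits a good point. $\square$

\medskip
{\it vii) The K\"ahler potential.}
Let $d$ act on the moduli and on $\lambda$, at fixed $\zeta$, and put $\Omega=d\eta\wedge d\xi$. Near $\zeta=0$,
\[
\Omega=dz\wedge dw+\zeta\,d\vartheta+\dots,\qquad\vartheta=\eta'(0)\cdot dw-\xi'(0)\cdot dz .
\]
Near infinity, $\Omega=\zeta^2d\tilde\eta\wedge d\tilde\xi=\zeta^2d\bar z\wedge d\bar w+\zeta\,\tilde\Omega_1+\dots$, and every term of $\tilde\Omega_1$ contains $d\bar z$ or $d\bar w$.

Let $\dot S_\lambda$ be the derivative of $S_\lambda$ in $\lambda$ at fixed $\eta,q$. On the annuli, (\ref{inteq}) gives
\[
d(\eta\cdot q+S_\lambda)=p\cdot dq+\Bigl[\xi+\tau\eta+\sum_{\alpha>0}\alpha^\vee\ln(\alpha\cdot\eta)\Bigr]\cdot d\eta+\dot S_\lambda\,d\lambda ,
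\]
and hence $dp\wedge dq=\Omega+d\lambda\wedge d\dot S_\lambda$. Integrate this over $\Gamma$ with the measure $d\zeta/(2\pi i\zeta^2)$. The left side is holomorphic in the discs and gives zero. For $\Omega$ we deform the contour outwards. The result is
\[
0=-d\vartheta+\tilde\Omega_1+d\lambda\wedge d\langle\dot S_\lambda/\zeta\rangle .
\]
The $d\lambda\wedge dz$ and $d\lambda\wedge dw$ components say that $\partial_\lambda\vartheta=\partial\langle\dot S_\lambda/\zeta\rangle$. With (\ref{dK0}) as the initial condition, we find $\vartheta=2\partial\K(\lambda)$, where
\begin{equation}
\label{Kexact}
\boxed{\;\K(\lambda)=\K_0+\frac12\int_0^\lambda d\lambda'\oint_\Gamma\frac{d\zeta}{2\pi i\zeta^2}\,\dot S_{\lambda'}(\eta,q)\equiv\K_0+\sum_{n\ge1}\lambda^n\K_n .\;}
\end{equation}
The integrand is evaluated on the solution of (\ref{inteq}) with parameter $\lambda'$.

By Lemma 2, at $\lambda=1$ the form $d\vartheta=2\bar\partial\partial\K$ is a constant multiple of the K\"ahler form of $\M$. The limit $R\to\infty$ shows that the metric is a positive multiple of $2\partial_i\partial_{\bar j}\K$. Any imaginary part of $\K$, and any dependence of the sum on the choices made in {\it iv)}, is thus annihilated by $\partial\bar\partial$.

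On the disc (\ref{radius}) we have $|\K(\lambda)-\K_0|\le\lambda_0R^Ce^{-R}\le1$, provided $C_1$ was taken large enough. Cauchy's inequalities in $\lambda$ and in the moduli now give (\ref{series}). This proves (a).

\section{The leading instanton correction}

To first order, (\ref{Kexact}) reads
\[
\K_1=\sum_D\sum_i\oint\frac{d\zeta}{2\pi i\zeta^2}\,\frac{e^{\alpha_i\cdot q_0}}{\alpha_i^2\,(\alpha_i\cdot\eta_0)}
=-{\sum_\alpha}'\ \frac{e^{\alpha\cdot q_0(\zeta_\alpha)}}{2\alpha^2r_\alpha\zeta_\alpha^2}.
\]
The primed sum runs over the roots which are simple in the disc containing their own node.

Evaluate the numerator from (\ref{q0}). We have $\alpha\cdot h(\zeta_\alpha)=-r_\alpha$ and $\hat m_\alpha(\zeta_\alpha)=4r_\alpha^2\zeta_\alpha/|z_\alpha|$. In the product over the other positive roots, the factors $\beta\cdot\eta_0$ cancel between $\beta$ and $s_\alpha\beta$, because $\alpha\cdot\eta_0(\zeta_\alpha)=0$. What remains is $P_\alpha$, so
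\[
e^{\alpha\cdot q_0(\zeta_\alpha)}=\frac{16\,r_\alpha^4\zeta_\alpha^2}{|z_\alpha|^2}\,P_\alpha\,e^{-r_\alpha+i\alpha\cdot\psi}.
\]

If $\alpha$ is not simple in its own disc, it is a sum of two positive roots, and (\ref{hbound}) at $\zeta_\alpha$ gives $r_\alpha\ge2R-C$. So for large $R$ all roots with $r_\alpha\le\kappa R$ occur in the primed sum. The other terms are $O(R^Ce^{-\kappa R})$ by (\ref{ubound}), and $\sum_{n\ge2}\K_n=O(R^Ce^{-2R})$. These bounds hold on the complex ball of moduli, and hence for derivatives. This proves (\ref{oneinst}).

We next examine $P_\alpha$. The roots in the product come in pairs $\beta$ and $\beta^*=-s_\alpha\beta$, with equal exponents. They satisfy $\beta+\beta^*=k\alpha$, where $k=\alpha^\vee\cdot\beta\le3$. At $\zeta=\zeta_\alpha$,
\begin{equation}
\label{pair}
m_\beta m_{\beta^*}=\hat m_\beta/\hat m_{-\beta^*}=\hat m_{\beta^*}/\hat m_{-\beta}.
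\end{equation}
Let $r_\alpha\le\kappa R$. Then $1/7\le r_\beta/r_{\beta^*}\le7$. The node $\zeta_\beta$ is the stereographic image of the direction of $\vr_\beta$. By (\ref{factor}), the expression (\ref{pair}) is therefore bounded, with derivatives $O(1/R)$, unless both $\vr_\beta$ and $\vr_{\beta^*}$ lie within a small angle $\theta$ of $\vr_\alpha$.

That case cannot occur. The vectors $\beta-j\alpha$, $0\le j\le k$, are all roots. For one of them, $\vr_{\beta-j\alpha}$ would have a component of size at most $r_\alpha/2\le\kappa R/2$ along $\vr_\alpha$ and a transverse component $O(\theta R)$. For small $\theta$ its length would be less than $R$. This completes the proof of (b).

We have $|m_\beta(\zeta_\alpha)|=\cot(\theta_{\alpha\beta}/2)$, where $\theta_{\alpha\beta}$ is the angle between $\vr_\alpha$ and $\vr_\beta$. The half-angle formula for the triangle with sides $\vr_\beta$, $\vr_{\beta^*}$, $k\vr_\alpha$ gives
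\begin{equation}
\label{modP}
|P_\alpha|=\prod_\beta\Bigl(\cot\frac{\theta_{\alpha\beta}}2\Bigr)^{\alpha\cdot\beta^\vee}
=\prod_\beta\Bigl(\frac{r_\beta+r_{\beta^*}+kr_\alpha}{r_\beta+r_{\beta^*}-kr_\alpha}\Bigr)^{\alpha\cdot\beta^\vee/2}\ge1 ,
\end{equation}
with the same range of $\beta$ as in $P_\alpha$.

Take $\kappa=3/2$. Every instanton term in (\ref{oneinst}) is $O(Re^{-R})$ together with its derivatives. This is the upper bound in (\ref{sharp}). For the lower bound, note that to leading order the derivatives act only on the exponential, and that $\partial/\partial\re w=Q^{-1}\partial_x$. The $\psi\psi$ block of the metric is thus
\begin{equation}
\label{gpsi}
g_{\psi\psi}=Q^{-1}+2\sum_{r_\alpha\le3R/2}\alpha^\vee\otimes\alpha\;r_\alpha P_\alpha\,e^{-r_\alpha+i\alpha\cdot\psi}+O(e^{-R}).
\end{equation}
Different roots give different Fourier modes in $\psi$. By (\ref{modP}), the mode of a root with $r_\alpha=R$ has size at least $Re^{-R}/C$. This proves (c).

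\section{${\cal L}_{\rm eff}$ and monopole moduli spaces}

{\it i)} $SU(N)$. Here $\M$ is the moduli space of $N$ centred monopoles \cite{Nak}. Normalize $\alpha^2=2$, so that the $r_\alpha$ are the distances $r_{ml}=|\vr_m-\vr_l|$. Then (\ref{pert}) is the Gibbons--Manton metric, and (\ref{Kexact}) gives all the corrections to it. The first ones are
\begin{gather}
\K=\K_0-8\sum_{m<l,\ r_{ml}\le\kappa R}\frac{r_{ml}^3\,|P_{ml}|}{|z_m-z_l|^2}\,e^{-r_{ml}}\cos(\psi_m-\psi_l+\arg P_{ml})+\dots,\nonumber\\
\label{PSU}
|P_{ml}|=\prod_{j\ne m,l}\frac{r_{mj}+r_{jl}+r_{ml}}{r_{mj}+r_{jl}-r_{ml}} .
\end{gather}
The first product in (\ref{modP}) is precisely the angular factor of the fluctuation determinant in Eq.~(22) of \cite{FT}. That field theory prediction is thereby confirmed from the monopole side.

The factor (\ref{PSU}) diverges when a third monopole lies on the segment joining $\vr_m$ and $\vr_l$. In that case $r_{ml}\ge2R$, so the term competes with two-instanton terms. The series (\ref{series}) has no such singularity, since colliding nodes are enclosed by a single contour.

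\medskip
{\it ii)} $Sp(2r)$, $SO(2r+1)$, $G_2$ {\it and} $F_4$. In \cite{SS} the perturbative metrics for the first three of these were derived from monopole metrics in two ways: by a hyper-K\"ahler quotient with respect to shifts of $\psi$, and by imposing linear constraints. By (\ref{gpsi}), the shifts are not isometries of the exact metric. The second description does survive, for a simple reason.

Suppose that $\g'\subset\g$ contains a principal $sl(2)$ of $\g$. Nahm data for $\g'$ are then Nahm data for $\g$. The same holds for their variations orthogonal to the gauge orbits. This gives an isometric map $\M'\to\M$ which respects all three complex structures and is therefore totally geodesic. In Abelian coordinates it is the inclusion $\h'\subset\h$. It applies in the following cases.
\begin{center}
\begin{tabular}{c|c|c}
gauge group & obtained from & $\g'\subset\g$\\ \hline
$Sp(2r)$ & $SU(2r+1)$ & $so(2r+1)\subset sl(2r+1)$\\
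$SO(2r+1)$ & $SU(2r)$ & $sp(2r)\subset sl(2r)$\\
$G_2$ & $Sp(6)$ & $g_2\subset so(7)$\\
$F_4$ & $E_6$ & $f_4\subset e_6$
\end{tabular}
\end{center}
The exact potential for the first column is the restriction of that for the second to $z,w\in\h'$. The first three rows are the constraints of \cite{SS}.

\medskip
{\it iii)} $SO(2r)$, $E_6$, $E_7$ {\it and} $E_8$. We claim no reduction to monopoles for these groups. None is needed to find the metric, since (\ref{Kexact}) and (\ref{oneinst}) apply to them directly.

\section*{Appendix A: Proof of Lemma 1}

Assume first that $\mu\ge1$. We look for $Y=\sum_{\beta>0}y_\beta e_\beta$ such that
\begin{equation}
\label{conj}
\Ad_{e^Y}\Bigl(\eta+\sum v_if_i\Bigr)=p+\sum v_if_i-\sum u_ie_i .
\end{equation}
The components along negative roots agree automatically, and the Cartan component defines $p$. Put $y'_\beta=(\beta\cdot\eta)y_\beta$, so that $[Y,\eta]=-\sum y'_\beta e_\beta$. The remaining equations read $\sum y'_\beta e_\beta=\sum u_ie_i+F$. Here $F$ is a polynomial in $y'$, $v$ and the $1/(\beta\cdot\eta)$, at least quadratic in $(y',v)$. Iteration gives a bounded holomorphic solution for $|u_i|,|v_i|\le1/C$, uniformly in $\eta$.

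Write $u^\gamma=e^{\gamma\cdot q}$. By covariance under $H$, both $p$ and $y_\beta/u^\beta$ are power series in the products $u_iv_i$. We may therefore set $v_i=1$. Equation (\ref{conj}) is also invariant under a common rescaling of $\eta,p,u,v$. Hence, for every regular $\eta$,
\[
p=\eta+\sum_\gamma p_\gamma(\eta)u^\gamma,\qquad|p_\gamma|\le\mu\,(C/\mu^2)^{|\gamma|}.
\]

The symplectic form vanishes on the surfaces of constant $\eta$, so $p\cdot dq$ is closed on them. This means that $p_\gamma=c_\gamma\gamma$ with scalar $c_\gamma$, that is, $p=\eta+\partial_qS$. The quadratic invariant of (\ref{conj}) gives $\eta^2=p^2-\sum4u_i/\alpha_i^2$. Expanding it in $u$ yields (\ref{rec}).

Next, $d\eta\wedge d\xi=dp\wedge dq=d\eta\wedge d(q+\partial_\eta S)$. So $\xi-q-\partial_\eta S$ depends only on $\eta$, and we can find it in the limit $u\to0$.

Let $n_\pm(\eta)$ be the elements of the upper and lower unipotent subgroups with $\Ad_{n_-}\eta=\eta+f$ and $\Ad_{n_+}\eta=\eta-\sum e_i$. Put $\bo(\eta)=n_-^{-1}\bo_+$. Conjugating the Toda triple by $(e^Yn_-)^{-1}$ shows that
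\[
e^\xi\bo(\eta)=n_-^{-1}e^{-Y}\bo_- .
\]
As $u\to0$ we have $e^{-q}n_-e^q\to1$. The element $e^{-q}e^Ye^q$ has a limit, since the $y_\beta/u^\beta$ do. Conjugating (\ref{conj}) by $e^{-q}$ identifies this limit as $n_+$. Therefore $e^{\xi-q}\bo(\eta)\to n_+^{-1}\bo_-$. As $H$ acts freely on the Borel subalgebras transverse to $\eta$, it remains to prove that
\begin{equation}
\label{phase}
n_+^{-1}\bo_-=\prod_{\alpha>0}(\alpha\cdot\eta)^{-\alpha^\vee}\,\bo(\eta).
\end{equation}

Let $t=\alpha_i\cdot\eta$. A direct calculation gives $\Ad_{\exp(-te_i)}(\eta+f)=s_i\eta+f$. Hence the element $n_-(s_i\eta)^{-1}e^{-te_i}n_-(\eta)$ takes $\eta$ to $s_i\eta$, and so normalizes $H$. It lies in the parabolic subgroup generated by $\bo_-$ and $e_i$. It thus equals its projection to the Levi factor, which is
\[
e^{f_i/t}e^{-te_i}e^{f_i/t}=\dot s_i\,t^{-\alpha_i^\vee},\qquad\dot s_i=e^{f_i}e^{-e_i}e^{f_i}.
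\]
It follows that $\bo(s_i\eta)=\dot s_i\,(\alpha_i\cdot\eta)^{-\alpha_i^\vee}\bo(\eta)$.

Iterate this along a reduced word for the longest element $w_0\in W$. Each positive root appears once, so the right side of (\ref{phase}) equals $\dot w_0^{-1}\bo(w_0\eta)$. Since $\Ad_{\dot w_0^{-1}}f=-\sum e_i$, we have $\dot w_0^{-1}n_-(w_0\eta)\dot w_0=n_+(\eta)$. This proves (\ref{phase}), and with it (\ref{canon}).

\section*{Appendix B: An elliptic twistor line}

Embed the two-monopole Nahm data \cite{AH} in $\g$ through the principal $su(2)$:
\[
(T_1,T_2,T_3)=\frac{2{\rm K}}{{\rm sn}}\,(J_1,\ {\rm dn}\,J_2,\ {\rm cn}\,J_3).
\]
The Jacobi functions have argument $2{\rm K}s$ and modulus $k$, and $J_3=\rho^\vee=\frac12\sum_{\alpha>0}\alpha^\vee$. A gauge rotation near $s=1$ puts the residues there in the standard form.

Set $R=2k{\rm K}$ and $\nu=k'/k$. As $k\to1$, $\nu\sim4e^{-R/2}$. The Abelian coordinates are $\eta=y\rho^\vee$ and $\xi=\chi\rho^\vee$, and the eigenvalues of $L$ give
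\[
y^2=R^2\bigl[(1-\zeta^2)^2-4\nu^2\zeta^2\bigr].
\]
This curve has short real cuts near $\zeta=\pm1$. We use the sheet with $y(0)=R$.

In $2\times2$ matrices, the element taking $\bo$ to $\bo'$ is locally an invertible matrix $g_0(\zeta)+g_1(\zeta)L$. So $e^\chi=(2g_0+g_1y)/(2g_0-g_1y)$. This function has no zeros or poles at finite $\zeta$, is inverted by $y\to-y$, and equals 1 at the branch points. At infinity $\chi-y/\zeta$ is regular, by (\ref{trans}). These properties force
\[
d\chi=\bigl[R(\zeta^2-1)+\sigma\bigr]\frac{R\,d\zeta}y
\]
with a constant $\sigma$.

The period of $d\chi$ around the cut near $\zeta=1$ is $2\pi in$ with $n$ an integer. Expanding in $\nu^2$ on a fixed circle gives
\begin{equation}
\label{period}
n=-\frac\sigma2\Bigl(1-\frac{\nu^2}4+O(\nu^4)\Bigr)-\frac{R\nu^2}2+O(R\nu^4).
\end{equation}
All the coefficients are real, so $\sigma$ is real. The integral of $d\chi$ between the inner branch points $\pm\zeta_b$ is then real, and it vanishes because $e^\chi=1$ at both ends. The integrand is even, so $e^{\chi(0)}=1$ as well. Now
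\[
\int_0^{\zeta_b}(1-\zeta^2)\frac{R\,d\zeta}y=1+o(1),\qquad
\int_0^{\zeta_b}\frac{R\,d\zeta}y=\frac12\ln\frac1\nu+O(1)=\frac R4+O(1).
\]
Hence $\sigma=4+o(1)$. By (\ref{period}), $n=-2$ and
\begin{equation}
\label{sigma}
\sigma=4-(R-1)\nu^2+O(R\nu^4).
\end{equation}

The line passes through $z=R\rho^\vee$, $w=0$. This is the point of $\U$ with $x=\psi=0$ and $\min r_\alpha=R$. Its nodes are $\pm1$, and (\ref{line0}) becomes
\[
\eta_0=R(1-\zeta^2)\rho^\vee,\qquad d\xi_0=\Bigl(\frac4{1-\zeta^2}-R\Bigr)\rho^\vee d\zeta .
\]
On $E$, both $(\eta-\eta_0)/\zeta$ and $(1+|\zeta|^2)(\xi-\xi_0)'$ are $O(R^Ce^{-R})$. Also $\xi-\xi_0$ has no periods and vanishes at $\zeta=0$. So the point is good for large $R$, as required in Lemma 2.

This solution also provides a check of (\ref{oneinst}). Along the family, $d\K/dR=-\rho^\vee\cdot\xi'(0)=(\rho^\vee)^2(R-\sigma)$. By (\ref{sigma}), the leading correction to $\K_0$ is $-16(\rho^\vee)^2Re^{-R}$. Formula (\ref{oneinst}) gives $-16Re^{-R}\sum_iP_{\alpha_i}/\alpha_i^2$.

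The two expressions agree if $\sum_iP_{\alpha_i}\alpha_i^\vee=2\rho^\vee$. From (\ref{pair}) one finds $P_{\alpha_i}=i(N-i)$ for $SU(N)$ and $P_{\alpha_i}=6,\,10$ for $G_2$. These are indeed the coefficients of $2\rho^\vee$.

\begin{thebibliography}{99}

\bibitem{SW} N. Seiberg and E. Witten, {\it Gauge dynamics and compactification to three dimensions}, hep-th/9607163.

\bibitem{AH} M. Atiyah and N. Hitchin, {\it The Geometry and Dynamics of Magnetic Monopoles}, Princeton University Press, 1988.

\bibitem{CH} G. Chalmers and A. Hanany, {\it Three dimensional gauge theories and monopoles}, hep-th/9608105.

\bibitem{GM} G.W. Gibbons and N.S. Manton, Phys. Lett. {\bf B356} (1995) 32.

\bibitem{SS} K.G. Selivanov and A.V. Smilga, {\it Effective Lagrangian for 3d ${\cal N}=4$ SYM theories for any gauge group and monopole moduli spaces}, hep-th/0301230.

\bibitem{BFN} R. Bezrukavnikov, M. Finkelberg and I. Mirkovi\'c, Compositio Math. {\bf 141} (2005) 746; C. Teleman, {\it Gauge theory and mirror symmetry}, Proc. ICM, Seoul, 2014; A. Braverman, M. Finkelberg and H. Nakajima, arXiv:1601.03586.

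\bibitem{B97} R. Bielawski, {\it Hyperk\"ahler structures and group actions}, J. London Math. Soc. {\bf 55} (1997) 400. For completeness of the metric see also arXiv:1509.07764, Theorem A.1.

\bibitem{BF} R. Bielawski and L. Foscolo, {\it Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches}, arXiv:2304.08125.

\bibitem{HP} A. Hanany and B. Pioline, {\it (Anti-)instantons and the Atiyah--Hitchin manifold}, hep-th/0005160.

\bibitem{APSV} S. Alexandrov, B. Pioline, F. Saueressig and S. Vandoren, {\it Linear perturbations of hyperk\"ahler metrics}, arXiv:0806.4620.

\bibitem{IR} I.T. Ivanov and M. Ro\v cek, Commun. Math. Phys. {\bf 182} (1996) 291; C.J. Houghton, N.S. Manton and N.M. Rom\~ao, Commun. Math. Phys. {\bf 212} (2000) 219.

\bibitem{B98} R. Bielawski, {\it Monopoles and the Gibbons--Manton metric}, hep-th/9801091; see also {\it Monopoles and clusters}, Commun. Math. Phys. {\bf 284} (2008) 675.

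\bibitem{FT} C. Fraser and D. Tong, {\it Instantons, three dimensional gauge theories, and monopole moduli spaces}, hep-th/9710098.

\bibitem{BDG} M. Bullimore, T. Dimofte and D. Gaiotto, Commun. Math. Phys. {\bf 354} (2017) 671, arXiv:1503.04817.

\bibitem{HKLR} N.J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, Commun. Math. Phys. {\bf 108} (1987) 535.

\bibitem{GMN} D. Gaiotto, G.W. Moore and A. Neitzke, Commun. Math. Phys. {\bf 299} (2010) 163.

\bibitem{Kostant} B. Kostant, Invent. Math. {\bf 48} (1978) 101; Adv. Math. {\bf 34} (1979) 195.

\bibitem{Nak} H. Nakajima, {\it Monopoles and Nahm's equations}, in {\it Einstein Metrics and Yang--Mills Connections}, Dekker, 1993.

\end{thebibliography}

\end{document}
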